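# The range of the loop parameter in tensor space representations of the Temperley–Lieb algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Hermitian Temperley–Lieb generator of rank $r$ on $\mathbb C^n\otimes\mathbb C^n$, with $T^2=QT$. We show that $T$ splits along the joint eigenspaces of its two partial traces. From this we prove Bytsko's conjecture $Q\ge 2n/(r+1)$ in a stronger form. We show that the set of possible $Q$ is empty, a single point, or a closed half-line. We determine this set for every $n$ when $r=2$ or $r=4$, and we determine all triples $(n,r,Q)$ with $Q<2\sqrt3$ and $Q^2r\ne n^2$. Two new solutions show that natural divisibility conditions fail beyond this range.

## 1. Introduction

A *solution* of size $n$, rank $r\ge1$ and parameter $Q>0$ is an operator $T$ of rank $r$ on $\mathbb C^n\otimes\mathbb C^n$ such that
$$T^*=T,\qquad T^2=QT,\qquad T_{12}T_{23}T_{12}=T_{12},\qquad T_{23}T_{12}T_{23}=T_{23},$$
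where $T_{12}=T\otimes I$ and $T_{23}=I\otimes T$. Solutions are the same thing as unitary tensor space representations of the Temperley–Lieb algebras. Let $\mathcal Q(n,r)$ be the set of parameters of solutions of size $n$ and rank $r$.

### Known results

The best general restriction I know of is Bytsko's theorem [B3, Theorem 1]: if $Q\in\mathcal Q(n,r)$, then
$$Q^2=n^2/r\in\{1,2,3\},\qquad\text{or}\qquad n^2\ge4r\ \text{ and }\ Q\ge\max(2,n/r). \tag{1}$$
Bytsko [B4] and Lechner [L] later extended parts of this to Hecke algebras, without changing (1) in the Temperley–Lieb case. The following is also known.

- $\mathcal Q(n,1)=[n,\infty)$ for $n\ge2$ [B1, B2].
- $2\in\mathcal Q(n,r)$ if and only if $n=a+b$ and $r=ab$ for positive integers $a,b$ (Lechner, Pennig and Wood [LPW]).
- For $r=2,3,4$ and $n>r$, with $(n,r)\neq(5,3)$, the set $\mathcal Q(n,r)$ contains an explicit half-line [B3, Theorem 2].

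In [B3, §5.2] Bytsko conjectured that every solution has $Q\ge 2n/(r+1)$. For $r=1$ this is contained in (1).

### New results

**Theorem 1 (the conjecture, strengthened).** *Let $r\ge2$ and $n=k(r+1)+j$ with $0\le j\le r$. Every $Q\in\mathcal Q(n,r)$ satisfies*
$$Q\ \ge\ 2k+\frac{2\sqrt2}{r+2}\,j\ \ge\ \frac{2n}{r+1}.$$
*The value $2n/(r+1)$ is attained if and only if $j=0$, and then $\mathcal Q(n,r)=[2k,\infty)$. If $r$ is even, $j=1$ and $k\ge1$, then $\mathcal Q(n,r)=[2k-2+2\sqrt2,\infty)$.*

**Theorem 2 (shape of the range).** *The set $\mathcal Q(n,r)$ is empty, or equals $\{n/\sqrt r\}$, or is a half-line $[Q_0(n,r),\infty)$. In the last case $Q_0\le n/\sqrt r$, and $\sqrt r\,Q_0$ is a sum of square roots of integers.*

*Let $r\ge2$. For $n\ge r^2$ the last case holds and $Q_0(n,r)<2n/(r+1)+r^{3/2}$. For $n\ge3r^{5/2}$,*
$$Q_0(n+r+1,r)=Q_0(n,r)+2 .$$

**Theorem 3 (small parameter, all ranks).** *Let $Q<2\sqrt3$ and $Q^2r\ne n^2$. Then $Q\in\mathcal Q(n,r)$ if and only if one of the following holds for some integers $a,b\ge1$ and $m\ge0$:*

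1. *$r=ab$, $\ n=a+b+m$, $\ m^2\in\{0,r,2r\}$, and $Q\ge2+m/\sqrt r$;*
2. *$r=2ab$, $\ n=2(a+b)$, and $Q\ge2\sqrt2$.*

**Theorem 4 (small rank, all parameters).** *Let $r\in\{2,3,4\}$ and $n=k(r+1)+j$ with $k\ge1$ and $0\le j\le r$. Except in the case marked $*$, we have $\mathcal Q(n,r)=[Q_0,\infty)$ with $Q_0$ as follows.*

| | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|---|
| $r=2$ | $2k$ | $2k-2+2\sqrt2$ | $2k+\sqrt2$ | | |
| $r=3$ | $2k$ | $*$ | $2k-2+2\sqrt3$ | $2k+\sqrt3$ | |
| $r=4$ | $2k$ | $2k-2+2\sqrt2$ | $2k+1$ | $2k-1+2\sqrt2$ | $2k+2$ |

*In the case $*$, we have $\mathcal Q(5,3)\subseteq\{5/\sqrt3\}$. For $k\ge2$ we have $Q_0(4k+1,3)=2k-4+c_*$, where $c_*\in\{2+5/\sqrt3,\ 2\sqrt{20/3},\ 3\sqrt3\}$ does not depend on $k$.*

For these ranks and $n\le r$, the nonempty sets are already determined by [B3]. They are $\mathcal Q(2,2)=\{\sqrt2\}$, $\mathcal Q(3,3)=\{\sqrt3\}$, $\mathcal Q(2,4)=\{1\}$ and $\mathcal Q(4,4)=[2,\infty)$. So ranks $2$ and $4$ are now settled completely. The half-lines constructed in [B3] are optimal in all unstarred entries except $r=4$, $j=1,3$, where the true range is larger.

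Call a solution *balanced* if both partial traces of $T$ equal $\sqrt r\,I$. Taking traces gives $Q=n/\sqrt r$. We will see that all solutions with $Q<2$ are balanced. One might then guess from (1) that balanced solutions always have $Q^2\in\mathbb Z$. One might also guess that Theorem 3 continues at $Q=2\sqrt3$ only with the family $r=3ab$, $n=3(a+b)$. Both guesses are false.

**Theorem 5.** *(a) There is a balanced solution of size $81$ and rank $6$. It has $Q^2=2187/2$.*

*(b) $\mathcal Q(17,24)=[2\sqrt3,\infty)$.*

The main tool is the decomposition theorem of Section 3. It reduces the determination of $\mathcal Q(n,r)$ to existence problems that no longer involve $Q$. I do not solve those problems in general. In particular, I do not know whether a balanced solution of size $5$ and rank $3$ exists.

The proofs use two published results: the criterion (2) below, and Wenzl's theorem, stated in Section 4. They do not use (1).

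## 2. Matrix form and pairs

We write $\bar X$, $X^\top$, $X^*$ for the conjugate, transpose and adjoint, and $e_{ij}$ for matrix units. Inner products are linear in the second variable. In a block matrix $[U_{st}]$, the row index is $s$ and the column index is $t$.

An operator of rank $r$ with $T=T^*$ and $T^2=QT$ has the form $T=\sum_{s=1}^r v_sv_s^*$, where the $v_s$ are orthogonal and $\|v_s\|^2=Q$. Write $v_s=\sum_{i,j}(V_s)_{ij}\,e_i\otimes e_j$. By [B1, Theorem 2], after rescaling, solutions correspond to families $V_1,\dots,V_r\in M_n$ such that
$$\operatorname{tr}V_s^*V_t=Q\,\delta_{st},\qquad [V_t\bar V_s]\ \text{ is unitary}. \tag{2}$$
We also call such a family a solution. The partial traces of $T$ are
$$L=\sum_sV_sV_s^*,\qquad R=\sum_sV_s^\top\bar V_s .$$

If $(V_s)$ and $(V_s')$ are solutions of the same rank, so is their *direct sum* $(V_s\oplus V_s')$, and sizes and parameters add [B3]. A direct sum of balanced solutions is balanced.

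**Definition.** A *pair* of type $(a,b)$ and rank $r$ consists of $a\times b$ matrices $X_1,\dots,X_r$ and $b\times a$ matrices $Y_1,\dots,Y_r$ such that:

- **(P1)** the block matrices $[X_tY_s]$ and $[Y_tX_s]$ are unitary;
- **(P2)** $\sum X_sX_s^*$, $\sum X_s^*X_s$, $\sum Y_sY_s^*$ and $\sum Y_s^*Y_s$ are scalar matrices.

Exchanging $X$ and $Y$ gives a pair of type $(b,a)$. A balanced solution $(V_s)$ of size $m$ gives the pair $(V_s,\bar V_s)$ of type $(m,m)$.

**Lemma 2.1.** *For a pair, write $\sum X_sX_s^*=\xi I_a$ and $\sum Y_sY_s^*=\eta I_b$. Then*
$$\xi\eta=r,\qquad \sum_s X_s^*X_s=\frac{\xi a}{b}I_b,\qquad \operatorname{tr}X_s^*X_t=\frac a\eta\,\delta_{st},\qquad \operatorname{tr}Y_s^*Y_t=\frac b\xi\,\delta_{st}.$$

*Proof.* Unitarity of $[X_tY_s]$ means
$$\sum_uX_uY_sY_t^*X_u^*=\delta_{st}I_a,\qquad \sum_uY_u^*X_s^*X_tY_u=\delta_{st}I_a. \tag{3}$$
Summing the first identity over $s=t$ gives $\xi\eta=r$. The trace of the second gives $\eta\operatorname{tr}X_s^*X_t=a\delta_{st}$. The formula for $Y$ follows by symmetry. The scalar $\sum X_s^*X_s$ is found by taking traces. ∎

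Given a pair, put
$$V_s=\begin{pmatrix}0&X_s\\ \bar Y_s&0\end{pmatrix}. \tag{4}$$
Then $V_t\bar V_s=X_tY_s\oplus\overline{Y_tX_s}$. So (4) is a solution of size $a+b$ with parameter $a/\eta+b/\xi$. The product of these two summands is $ab/r$. Replacing $(X_s,Y_s)$ by $(uX_s,u^{-1}Y_s)$ with $u>0$ gives another pair. As $u$ varies, the parameter takes exactly the values in
$$\big[\,2\sqrt{ab/r},\ \infty\big). \tag{5}$$

**Lemma 2.2.** *Put $\theta=r/(ab)$. A pair of type $(a,b)$ and rank $r$ exists if and only if there are orthogonal projections $P$ on $\mathbb C^a\otimes\mathbb C^b$ and $P'$ on $\mathbb C^b\otimes\mathbb C^a$, of rank $r$ and with scalar partial traces, such that*
$$P_{12}P'_{23}P_{12}=\theta P_{12},\qquad P'_{12}P_{23}P'_{12}=\theta P'_{12}. \tag{6}$$
*In that case also $P'_{23}P_{12}P'_{23}=\theta P'_{23}$ and $P_{23}P'_{12}P_{23}=\theta P_{23}$.*

*Proof.* Let $x_s\in\mathbb C^a\otimes\mathbb C^b$ and $y_s\in\mathbb C^b\otimes\mathbb C^a$ have coefficient matrices $X_s$ and $\bar Y_s$. Let $P$ and $P'$ project onto their spans. Then
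$$\langle e_i\otimes y_s,\ x_t\otimes e_k\rangle=(X_tY_s)_{ik},\qquad \langle e_j\otimes x_s,\ y_t\otimes e_l\rangle=\overline{(Y_tX_s)_{jl}} .$$
Suppose that the $x_s$ are orthogonal and of equal length, that the same holds for the $y_s$, and that the product of the two lengths is $\theta^{-1/2}$. This holds for a pair by Lemma 2.1, and it can be arranged if we start from $P$ and $P'$.

Then $\sqrt\theta\,[X_tY_s]$ is the square matrix of inner products between orthonormal bases of the ranges of $P'_{23}$ and $P_{12}$. Its unitarity is equivalent to $P_{12}P'_{23}P_{12}=\theta P_{12}$, and also to $P'_{23}P_{12}P'_{23}=\theta P'_{23}$. The same argument applies to $[Y_tX_s]$. Finally, the sums in (P2) are the partial traces of $P$ and $P'$, up to positive factors and conjugation. ∎

We need three constructions.

**(E1) Matrix units.** Let $r=ab$, and set $X_{(i,j)}=e_{ij}$ and $Y_{(i,j)}=e_{ji}$ for $i\le a$, $j\le b$. Both block matrices in (P1) are permutation matrices, and (P2) is clear. This is a pair of type $(a,b)$ and rank $ab$. Also, $T=I$ is a balanced solution of size $a$ and rank $a^2$.

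**(E2) Hadamard matrices.** Let $\Gamma$ be an abelian group of order $n$ with a nondegenerate symmetric bicharacter $\chi$. Suppose that $g_1,\dots,g_r\in\Gamma$ are such that $r^{-1/2}[\chi(g_s,g_t)]$ is unitary. In particular, the $g_s$ are distinct. Put
$$(V_s)_{xy}=r^{-1/4}n^{-1/2}\chi(x,y+g_s)\qquad(x,y\in\Gamma).$$
Each $r^{1/4}V_s$ is unitary, so $L=R=\sqrt r\,I$. Orthogonality of characters gives $\operatorname{tr}V_s^*V_t=(n/\sqrt r)\delta_{st}$ and
$$V_t\bar V_s\,e_z=r^{-1/2}\chi(g_s,g_t)\,\chi(z,g_t)\,e_{z+g_s}.$$
Thus $[V_t\bar V_s]$ is the product of a permutation matrix, the unitary $r^{-1/2}[\chi(g_s,g_t)]\otimes I$, and a diagonal unitary. We obtain a balanced solution of size $n$ and rank $r$.

Taking all elements of $\Gamma=\mathbb Z/r$ gives a balanced solution of size $r$ and rank $r$. Solutions with $n=r=Q^2$ are well known; see [A, B3].

**(E3) Products.** The Kronecker products $(X_s\otimes X'_{s'},\,Y_s\otimes Y'_{s'})$ of two pairs form a pair of type $(aa',bb')$ and rank $rr'$. Balanced solutions multiply in the same way. Multiplying (E1) by the balanced solution of size $2$ and rank $2$ gives:

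- pairs of type $(2a,2b)$ and rank $2ab$;
- balanced solutions of size $2a$ and rank $2a^2$.

## 3. The decomposition theorem

The key fact is that $(L\otimes L)T=(R\otimes R)T=rT$. Its proof is modelled on the equality case of the Schwarz inequality for completely positive maps [C].

**Lemma 3.1.** *For every solution, $L$ and $R$ are positive definite, they commute, and*
$$LV_s\bar L=rV_s=RV_s\bar R\qquad\text{for all }s. \tag{7}$$

*Proof.* For Hermitian $H$ put $\Phi(H)=\sum_sV_s\bar HV_s^*$. This map is real-linear and preserves positive semidefiniteness. With $U_{st}=V_t\bar V_s$ we have $\Phi^2(H)=\sum_{s,t}U_{st}HU_{st}^*$. Since $[U_{st}]$ is unitary,
$$\Phi^2(I)=rI,\qquad \operatorname{tr}\Phi^2(H)=r\operatorname{tr}H .$$
In particular $\Phi(I)=L$ and $\Phi(L)=rI$. From $rI=\Phi(L)\le\|L\|L$ we see that $L$ is invertible.

Put $D_s=V_s\bar L-rL^{-1}V_s$. Expanding, and using $\Phi(I)=L$ and $\Phi(L)=rI$, we get
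$$M:=\sum_sD_sD_s^*=\Phi(L^2)-r^2L^{-1},$$
$$N:=\sum_sLD_s\bar L^{-1}D_s^*L=r^2\Phi(L^{-1})-rL^2 .$$
The matrices $\Phi(M)$ and $N$ are positive semidefinite. Their sum is $\Phi^2(L^2)-rL^2$, which has trace zero. Hence $N=0$, and so every $D_s=0$. This is the first identity in (7).

The transposes $V_s^\top$ also form a solution, since their block matrix $[V_t^\top V_s^*]$ is the adjoint of $[V_t\bar V_s]$. For this solution, $R$ plays the role of $L$. So $R$ is positive definite and $RV_s^\top\bar R=rV_s^\top$. Transposing gives the second identity in (7).

Finally, $RV_sV_s^*=rV_s\bar R^{-1}V_s^*$ is Hermitian. Summing over $s$ shows that $RL$ is Hermitian, so $RL=LR$. ∎

**Theorem 3.2.** *After a unitary change of basis in $\mathbb C^n$, every solution of rank $r$ is a direct sum of at most one balanced solution of rank $r$ and finitely many solutions (4) coming from pairs of rank $r$.*

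*Proof.* A unitary change of basis $g$ replaces $V_s,L,R$ by $gV_sg^\top$, $gLg^*$, $gRg^*$. By Lemma 3.1 we may assume $L=\operatorname{diag}(\lambda_i)$ and $R=\operatorname{diag}(\mu_i)$, with all $\lambda_i,\mu_i>0$. By (7),
$$(V_s)_{ij}\neq0\quad\Longrightarrow\quad\lambda_i\lambda_j=\mu_i\mu_j=r .$$
Divide the indices into classes according to the value of $(\lambda_i,\mu_i)$. The matrices $V_s$ connect the class $(\lambda,\mu)$ only with its partner $(r/\lambda,r/\mu)$. The partner of a nonempty class is nonempty, because $L$ is invertible. So the $V_s$ are simultaneously block diagonal, with one block for each orbit of this involution. The unitarity condition in (2) holds for each block separately.

A block made of two different classes has the form (4). Unitarity gives (P1). Condition (P2) holds because $\sum V_sV_s^*=L$ and $\sum V_s^*V_s=\bar R$ are scalar on each class.

The only class that can be its own partner is $(\sqrt r,\sqrt r)$. Let $Z_s$ be the corresponding block. Then $(Z_s,\bar Z_s)$ is a pair with $\xi=\eta=\sqrt r$, so Lemma 2.1 gives the orthogonality condition in (2). Thus $(Z_s)$ is a balanced solution. ∎

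For $r=1$ this is close to the normal form in [B2]. It is also analogous to the decomposition of solutions of the conjugate equations in a C\*-tensor category [LR].

Fix $r$. A *piece* is a balanced solution or a pair of rank $r$. We assign a size and a cost to each piece:

- a balanced solution of size $m$ has cost $m/\sqrt r$;
- a pair of type $(a,b)$ has size $a+b$ and cost $2\sqrt{ab/r}$.

The size and cost of a finite collection of pieces are obtained by adding. Theorem 3.2, formula (5) and direct sums give the following description.

**Corollary 3.3.** *The set $\mathcal Q(n,r)$ is the union of the contributions of all collections of pieces of total size $n$. A collection of cost $c$ contributes $[c,\infty)$ if it contains a pair. Otherwise it contributes the single point $c=n/\sqrt r$.*

## 4. Restrictions on the type of a pair

**Lemma 4.1.** *Let $K,H,K'$ be finite-dimensional Hilbert spaces. Let $E,F$ be orthogonal projections on $K\otimes H\otimes K'$, where $E$ acts on the first two factors and $F$ on the last two. Suppose that both have normalized trace $\theta>0$ and that $EFE=\theta E$. Then $\theta=1$ or $\theta\le\frac12$. If $\theta=\frac12$, then $\dim H$ is even.*

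*Proof.* If $\theta<1$, the ranges of $E$ and $F$ intersect trivially, so $2\theta\le1$.

Let $\theta=\frac12$. Then the two ranges span the whole space. The operator $\sqrt2\,FE$ maps the range of $E$ isometrically into the range of $F$. It is onto because the ranks agree, so $FEF=\frac12F$. Hence $(E-F)^2=\frac12$ on both ranges, and therefore everywhere. This says that the involutions $2E-1$ and $2F-1$ anticommute.

Choose Hermitian bases $(k_i)$ of $\operatorname{End}K$ and $(k'_j)$ of $\operatorname{End}K'$, orthonormal for the normalized traces. Write
$$2E-1=\sum_i k_i\otimes h_i\otimes1,\qquad 2F-1=\sum_j1\otimes h'_j\otimes k'_j .$$
The operators $h_i,h'_j$ on $H$ are Hermitian and satisfy
$$\sum_i h_i^2=\sum_j(h_j')^2=1,\qquad h_ih'_j=-h'_jh_i .$$

Decompose $H$ into irreducible representations $\pi$ of the family $(h'_j)$, and let $p_\pi$ be the isotypic projections. Let $\pi^-$ be obtained from $\pi$ by changing the sign of every $h'_j$. Anticommutation gives $h_ip_\pi=p_{\pi^-}h_i$, so
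$$\operatorname{tr}p_\pi=\sum_i\operatorname{tr}(h_ip_\pi h_i)=\operatorname{tr}p_{\pi^-}.$$
Thus the components with $\pi\not\cong\pi^-$ have even total dimension.

If $\pi\cong\pi^-$, some unitary $g$ on the space of $\pi$ anticommutes with every $h'_j$. By Schur's lemma we may assume $g^2=1$. Then $\operatorname{tr}g=\sum_j\operatorname{tr}(h'_jgh'_j)=-\operatorname{tr}g$. So $g$ is a traceless involution, and $\dim\pi$ is even. ∎

A related parity statement for unitary gates of Schmidt rank two appears in [RRC].

We use **Wenzl's theorem** [W]. Let $p_1,p_2,\dots$ be an infinite sequence of nonzero orthogonal projections on a Hilbert space, and let $\theta>0$. Suppose that $p_ip_jp_i=\theta p_i$ for $|i-j|=1$, and that $p_ip_j=p_jp_i$ for $|i-j|\ge2$. Then $\theta^{-1}\ge4$, or $\theta^{-1}=4\cos^2(\pi/l)$ for some integer $l\ge3$.

**Proposition 4.2.** *Every pair of type $(a,b)$ and rank $r$ satisfies:*

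- *(i) $b=ra$ or $b\le ra/2$;*
- *(ii) $ab/r\in\{1,2,3\}\cup[4,\infty)$;*
- *(iii) if $ab=2r$, then $a$ and $b$ are even.*

*In particular, a balanced solution of size $m$ has $m^2/r\in\{1,2,3\}\cup[4,\infty)$.*

*Proof.* (i) By Lemma 2.1, the maps
$$S=\sqrt{\tfrac{b}{\xi a}}\sum_se_s\otimes X_s:\ \mathbb C^b\to\mathbb C^r\otimes\mathbb C^a,\qquad S'=\tfrac1{\sqrt\eta}\sum_sY_s^*\otimes e_s:\ \mathbb C^b\to\mathbb C^a\otimes\mathbb C^r$$
are isometries. On $\mathbb C^r\otimes\mathbb C^a\otimes\mathbb C^r$, the projections $E=SS^*\otimes I$ and $F=I\otimes S'S'^*$ both have normalized trace $b/(ra)$. We have $S'S'^*=\eta^{-1}\sum_{s,t}Y_s^*Y_t\otimes e_{st}$. By (3) with $X$ and $Y$ exchanged,
$$S^*(I\otimes Y_s^*Y_t)S=\frac b{\xi a}\sum_uX_u^*Y_s^*Y_tX_u=\frac b{\xi a}\,\delta_{st}I_b .$$
Hence $EFE=\frac{b}{\xi\eta a}E=\frac b{ra}E$, and Lemma 4.1 gives (i).

(ii) Place the projections $P,P'$ of Lemma 2.2 alternately on the infinite chain $\mathbb C^a\otimes\mathbb C^b\otimes\mathbb C^a\otimes\cdots$. Wenzl's theorem applies with $\theta^{-1}=ab/r$. If $ab/r<4$, then $ab/r$ is a rational algebraic integer, so it is $1$, $2$ or $3$. (This last step is as in [B3].)

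(iii) Apply Lemma 4.1 to each of the two relations (6). ∎

Corollary 3.3 and part (ii) already give the dichotomy in (1). Every pair has cost at least $2$, so a solution with $Q<2$ is balanced and has $Q^2=n^2/r\in\{1,2,3\}$.

## 5. Proofs of Theorems 1–4

We write types with $a\le b$. For $r\ge2$, call a pair *extremal* if $b=ra$. An extremal pair has size $a(r+1)$ and cost $2a$. These are also the size and cost of $a$ copies of the pair of type $(1,r)$ from (E1).

Any other pair has $t=b/a\in[1,r/2]$ by Proposition 4.2(i). Its cost divided by its size is
$$\frac{2\sqrt t}{\sqrt r\,(1+t)}\ \ge\ \frac{2\sqrt2}{r+2},$$
because the left side decreases for $t\ge1$. The same bound holds for balanced solutions, whose ratio is the value at $t=1$.

The *core* of a collection is what remains after removing its extremal pairs. For a collection of size $n$ and cost $c$, call $c-2n/(r+1)$ its *excess*. Extremal pairs have excess zero. So if the core has size $\sigma$, then
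$$\sigma\equiv n\pmod{r+1},\qquad \text{excess}=\text{excess of the core}\ \ge\ \delta_r\,\sigma, \tag{8}$$
where
$$\delta_r=\frac{2\sqrt2}{r+2}-\frac2{r+1}=\frac{(2\sqrt2-2)(r-\sqrt2)}{(r+1)(r+2)}>0 .$$

### Proof of Theorem 1

By (8) we have $\sigma\ge j$. Corollary 3.3 then gives
$$Q\ge\frac{2n}{r+1}+\delta_rj=2k+\frac{2\sqrt2}{r+2}\,j .$$
This exceeds $2n/(r+1)$ when $j>0$. When $j=0$, a collection of $k$ pairs of type $(1,r)$ gives $[2k,\infty)$.

Let $j=1$. No piece has size $1$, by Proposition 4.2(ii). So $\sigma\ge r+2$, and (8) gives $Q\ge2(k-1)+2\sqrt2$. For even $r$, (E3) provides a pair of type $(2,r)$ and cost $2\sqrt2$. Adding $k-1$ pairs of type $(1,r)$ gives the whole half-line. ∎

### Proof of Theorem 2

Collections of size $n$ have only finitely many possible costs. Each cost is at most $n/\sqrt r$, since $2\sqrt{ab}\le a+b$. Each cost multiplied by $\sqrt r$ is a sum of square roots of integers. Corollary 3.3 now gives the first paragraph of the theorem. In the half-line case, $Q_0$ is the least cost of a collection of size $n$.

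Let $r\ge2$ and $n\ge r^2$. Choose $i\in\{0,\dots,r\}$ with $i\equiv-n\pmod{r+1}$. Then $n-ir$ is a nonnegative multiple of $r+1$. Take $i$ balanced solutions of size $r$ from (E2), and complete the collection with pairs of type $(1,r)$. If this collection contains no pair, then $i=r\ge2$, and we replace two balanced solutions by a pair of type $(r,r)$, which has the same cost. So $\mathcal Q(n,r)$ is a half-line. The excess of this collection is
$$i\Big(\sqrt r-\frac{2r}{r+1}\Big)\le\frac{r^{3/2}(\sqrt r-1)^2}{r+1}<r^{3/2}.$$

By (8), the core of any cheapest collection of size at least $r^2$ therefore has size
$$\sigma\le\frac{r^{3/2}(\sqrt r-1)^2(r+2)}{(2\sqrt2-2)(r-\sqrt2)}<3r^{5/2}.$$
Here we used $(\sqrt r-1)^2\le r-\sqrt2$ and $r+2\le2r$.

Let $n\ge3r^{5/2}$. A cheapest collection of size $n+r+1$ then contains an extremal pair. Replace that pair by copies of the pair of type $(1,r)$, and remove one copy. This shows $Q_0(n,r)\le Q_0(n+r+1,r)-2$. Adding a pair of type $(1,r)$ gives the opposite inequality. ∎

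### Proof of Theorem 3

Suppose that a collection contributes $Q$. It contains a pair, because $Q\ne n/\sqrt r$. Merge its balanced pieces into one of size $m\ge0$. By Proposition 4.2(ii):

- each pair has cost $2$, $2\sqrt2$, or at least $2\sqrt3$;
- the cost $m/\sqrt r$ is $0$, $1$, $\sqrt2$, or at least $\sqrt3$.

The total cost is less than $2\sqrt3$, while $4$, $2+\sqrt3$ and $2\sqrt2+1$ all exceed $2\sqrt3$. So there is exactly one pair. If its cost is $2$, we are in case 1. If its cost is $2\sqrt2$, then $m=0$, and Proposition 4.2(iii) puts us in case 2.

Conversely, (E1) and (E3) provide all the pieces needed in cases 1 and 2. ∎

### Proof of Theorem 4

Theorem 1 gives the column $j=0$, and the column $j=1$ for $r=2,4$. For $r=2$, $j=2$ it gives the lower bound $2k+\sqrt2$. This is attained by $k$ pairs of type $(1,2)$ and the balanced solution of size $2$.

**Rank 4.** Here $\delta_4>0.071$. For $j=2,4,3$, the excesses claimed in the table are
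$$1/5,\qquad 2/5,\qquad 2\sqrt2-11/5<0.63 .$$
They are attained by the following cores, respectively, completed with pairs of type $(1,4)$:

- the balanced solution of size $2$;
- the pair of type $(2,2)$;
- the balanced solution of size $2$ together with the pair of type $(2,4)$.

By Proposition 4.2, no balanced solution has size $1$ or $3$. The only possible non-extremal types of size at most $8$ are $(2,2)$, $(2,4)$, $(3,4)$ and $(4,4)$. Hence a core of size $2$ has cost $1$, no core has size $3$, a core of size $4$ has cost $2$, and a core of size $8$ has cost $4$ or $1+2\sqrt2$.

All other cores have $\sigma\ge7$ if $j=2$, and $\sigma\ge9$ if $j=3,4$. By (8), their excess is more than $0.49$ and $0.63$ respectively. This proves the row $r=4$.

**Rank 3.** Here $\delta_3>0.065$. Put $\varepsilon=\sqrt3-3/2<0.233$. For $j=3,2,1$, cores made of one, two and three balanced solutions of size $3$ have excess $\varepsilon$, $2\varepsilon$ and $3\varepsilon$. The last requires $k\ge2$. Two of these balanced solutions can be replaced by a pair of type $(3,3)$, so in each case we obtain a half-line.

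By Proposition 4.2(ii), no piece has size $1$ or $2$. By (iii), no pair has type $(2,3)$. By (i), the only remaining non-extremal types with $a<b$ and size at most $9$ are $(3,4)$ and $(4,5)$. It follows that:

- a core of size $\sigma\in\{3,6\}$ has cost $\sigma/\sqrt3$;
- a core of size $5$ is a single balanced solution;
- a core of size $9$ has cost $3\sqrt3$, unless it is a single pair of type $(4,5)$, of cost $2\sqrt{20/3}$.

For $j=3,2,1$, all other cores have $\sigma\ge7,10,13$ respectively. By (8), their excess is larger than $\varepsilon,2\varepsilon,3\varepsilon$ respectively. This proves the entries $j=2,3$ and the assertions about the case $*$. The constant $c_*$ depends only on whether a balanced solution of size $5$, or a pair of type $(4,5)$, exists in rank $3$. ∎

## 6. Proof of Theorem 5

Let $\omega=e^{2\pi\sqrt{-1}/3}$.

### Part (a)

We use the $6\times6$ Hadamard matrix of cube roots of unity that underlies the counterexamples of Tao [T] and Matolcsi [M] to Fuglede's conjecture.

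Let $S$ be the symmetric $5\times5$ circulant matrix with first row $(0,1,-1,-1,1)$, and let $\mathbf 1$ be the all-ones vector. Then $S\mathbf 1=0$ and $S^2=5I-\mathbf 1\mathbf 1^\top$. So the kernel of $S$ over $\mathbb F_3$ is spanned by $\mathbf 1$. Therefore $\chi(x,y)=\omega^{x^\top Sy}$ is a nondegenerate symmetric bicharacter on $\Gamma=\mathbb F_3^5/\langle\mathbf 1\rangle$, a group of order $81$.

Let $g_1,\dots,g_6$ be the classes of $0,e_1,\dots,e_5$. The matrix $[g_s^\top Sg_t]$ is $S$ bordered by a zero row and a zero column. The difference of any two distinct rows takes each value in $\mathbb F_3$ exactly twice. By cyclic symmetry it suffices to check the three differences
$$(0,0,1,-1,-1,1),\qquad(0,-1,1,1,0,-1),\qquad(0,1,0,-1,1,-1).$$
Hence $6^{-1/2}[\chi(g_s,g_t)]$ is unitary, and (E2) gives the required solution. ∎

### Part (b)

**Lower bound.** We have $17^2/24>12$, so Theorem 3 applies to every $Q<2\sqrt3$. Case 2 is impossible because $17$ is odd. In case 1 we must have $m=0$, because neither $24$ nor $48$ is a square. But $ab=24$ gives $a+b\in\{10,11,14,25\}$. So $\mathcal Q(17,24)\subseteq[2\sqrt3,\infty)$.

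By (5), it remains to construct a pair of type $(9,8)$ and rank $24$.

**Step 1: unitaries on $\mathbb C^8$.** Let $\mathbb F_9=\mathbb F_3[i]$ with $i^2=-1$. For $x,y\in\mathbb F_3$ put $\operatorname{Re}(x+yi)=x$ and $\psi(x+yi)=\omega^y$. Index an orthonormal basis of $\mathbb C^8$ by $p\in\mathbb F_9^\times$. For $s,k\in\mathbb F_3$ define unitaries
$$A_se_p=\psi\big(s(1+si)p\big)\,e_{(1+si)p},\qquad B_ke_p=\psi\big(k(1-i)/p\big)\,e_{(1+ki)p}.$$

Put $q=(1+si)p$. Then
$$A_sB_ke_p=\psi\Big(\frac{k(1-i)(1+si)}q+s(1+ki)q\Big)e_{(1+ki)q},$$
$$B_kA_se_p=\psi\Big(\frac{k(1-i)}q+sq\Big)e_{(1+ki)q}.$$
Comparing these gives $A_sB_k=B_kC^{sk}A_s$, where
$$Ce_q=\omega^{c(q)}e_q,\qquad c(q)=\operatorname{Re}\Big(q+\frac{1-i}q\Big).$$

For $q=x+yi\neq0$ we have $c(q)=x+(x-y)/(x^2+y^2)$. If $xy=0$, this is $2x-y\ne0$. If $xy\ne0$, it is $y\ne0$. So $I+C+C^2=0$, and
$$\sum_sA_sB_kB_l^*A_s^*=\sum_sB_kC^{s(k-l)}B_l^*=3\delta_{kl}I. \tag{9}$$
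Also $\operatorname{tr}A_s^*A_t=8\delta_{st}$ and $\operatorname{tr}B_kB_l^*=8\delta_{kl}$, since a nontrivial dilation of $\mathbb F_9^\times$ has no fixed point.

**Step 2: the projections.** Let $Z=\operatorname{diag}(1,\omega,\omega^2)$. On $\mathbb C^9=\mathbb C^3\otimes\mathbb C^3$ consider the two systems of matrix units
$$E_{st}=e_{st}\otimes I,\qquad F_{kl}=Z^{k-l}\otimes e_{kl}.$$
Define operators on $\mathbb C^9\otimes\mathbb C^8$ and $\mathbb C^8\otimes\mathbb C^9$ by
$$P=\frac13\sum_{s,t}E_{st}\otimes A_s^*A_t,\qquad P'=\frac13\sum_{k,l}B_kB_l^*\otimes F_{kl}.$$
They are orthogonal projections of rank $24$. Their partial traces are scalar, by the trace formulas in Step 1 together with $\operatorname{tr}E_{st}=3\delta_{st}$ and $\operatorname{tr}F_{kl}=3\delta_{kl}$.

For $h\in M_8$,
$$P(I\otimes h)P=\frac19\sum_{s,u}E_{su}\otimes A_s^*\Big(\sum_tA_thA_t^*\Big)A_u .$$
By (9), $P(I\otimes B_kB_l^*)P=\delta_{kl}P$. Hence $P_{12}P'_{23}P_{12}=\frac13P_{12}$.

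Next,
$$P'(I\otimes E_{st})P'=\frac19\sum_{k,l}B_kB_l^*\otimes Z^k\Big(\sum_jZ^{-j}e_{st}Z^j\Big)Z^{-l}\otimes e_{kl},$$
which vanishes for $s\ne t$. The terms of $P$ with $s=t$ add up to $\frac13I$. Hence $P'_{12}P_{23}P'_{12}=\frac13P'_{12}$.

Since $24/(9\cdot8)=\frac13$, Lemma 2.2 gives a pair of type $(9,8)$ and rank $24$. ∎
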